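\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title[Invariant measures for distributive structures]{Invariant measures on the universal minimal flows of distributive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the automorphism group of an $\omega$-categorical structure whose algebraically closed sets of imaginaries form a distributive lattice, and assume that some Ramsey expansion leaves this lattice unchanged. We show that if $G$ is amenable, then its universal minimal flow has exactly one invariant probability measure. This measure gives equal weight to all admissible expansions of a finite set, and it is concentrated on the generic orbit. This answers two questions of Angel, Kechris and Lyons for these groups, in particular for all reducts of ordered free amalgamation structures. It also reduces their amenability to a counting condition.
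\end{abstract}

\maketitle

\section{Introduction}

The automorphism group $G$ of a countable homogeneous structure $F$ acts on the expansions of $F$. For example, let $F$ be the generic two-graph, whose hyperedges are the triples spanning an odd number of edges in the random graph. Then $G$ acts on the linear orders of $F$, and on the graphs that induce $F$ in this way. By work of Kechris, Pestov and Todorcevic \cite{kpt} and Nguyen Van Th\'e \cite{nvt}, a Ramsey expansion of $F$ turns such actions into a description of the universal minimal flow $M(G)$. Its points are the admissible expansions of $F$, in the example the pairs consisting of an order and a graph. One of its orbits is generic, that is, comeager.

If $G$ is amenable, then $M(G)$ carries an invariant probability measure. Angel, Kechris and Lyons \cite[\S15]{akl} asked whether this measure is unique when $M(G)$ is metrizable, and whether a unique measure is concentrated on the generic orbit. Zucker \cite{zucker} showed that concentration fails for the infinite dimensional vector space over a finite field. M\"uller and Pongr\'acz \cite{mp} answered both questions positively for relational classes which are themselves Ramsey. In their setting all admissible expansions of a finite structure are isomorphic, so symmetry alone makes the measure uniform. Most classes, including graphs and two-graphs, lack this symmetry.

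Later work on uniqueness has treated explicitly given flows. Pawliuk and Soki\'c \cite{ps} and Jahel \cite{jahel} dealt with the homogeneous directed graphs. Jahel and Tsankov \cite{jt} settled the flow of linear orders for transitive $\omega$-categorical structures with no algebraicity and weak elimination of imaginaries. Braunfeld, Jahel and Marimon \cite{bjm} treated a flow of hypergraphs over the parity hypergraphs.

We show that both questions have a positive answer under a hypothesis on algebraic closure, with no need to know the flow (Theorem~\ref{thm:main}). We assume that the algebraically closed sets of imaginaries of $F$ form a distributive lattice, and that some Ramsey expansion has the same lattice. This allows algebraicity, definable equivalence relations and finite covers. It holds for every reduct of a Ramsey structure with no algebraicity and weak elimination of imaginaries. We also identify the measure: it is uniform on the admissible expansions of each finite set. Consequently, $G$ is amenable if and only if the number of extensions of an admissible expansion to a larger finite set does not depend on the expansion (Corollary~\ref{cor:count}).

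The proof first obtains any invariant measure by applying a random local map to a fixed expansion. The tool for this is a representation theorem of Aldous--Hoover type (Theorem~\ref{thm:rep}). Theorems of this kind were proved by Ackerman \cite{ack} and by Crane and Towsner \cite{ct} under higher amalgamation hypotheses; we use the Ramsey property instead. We then show that, apart from reshuffling certain linear orders, the local map is a bijection (Lemma~\ref{lem:bij}). Otherwise a long composition of such maps would produce a point of $M(G)$ that omits an admissible expansion. Uniformity and concentration both follow from this bijectivity.

We do not settle the uniqueness question for all $\omega$-categorical structures. Vector spaces and dense trees are not distributive, and by Zucker's example some such restriction is needed for concentration. We also do not decide whether the condition on the Ramsey expansion can be dropped.

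\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. If a group $G$ acts on a set, then $G_A$ is the pointwise stabilizer of a subset $A$, and the sets $gA$ are the \emph{conjugates} of $A$. Measures are Borel probability measures, and $P(Z)$ is the space of measures on $Z$.

The letter $J$ denotes a countable poset in which every element has finitely many predecessors. A \emph{closed set} is a finite downward closed subset of $J$, and $\A$ is the set of closed sets. For $a\in J$ let $\langle a\rangle$ be the least closed set containing $a$, and put $a^-:=\langle a\rangle\setminus\{a\}$.

\subsection{Distributive structures}
Let $F$ be a countably infinite $\omega$-categorical structure and $G=\Aut(F)$. An \emph{imaginary} is a class of a $G$-invariant equivalence relation on some $F^n$. The stabilizers of imaginaries are the open subgroups of $G$. For a finite set $E$ of imaginaries, $\acl(E)$ is the set of imaginaries with finite $G_E$-orbit. These sets form a lattice $\mathcal L(F)$ whose meet is intersection.

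\begin{definition}
The structure $F$ is \emph{distributive} if there is a $G$-invariant poset $J$, consisting of finitely many orbits of imaginaries, such that $A\mapsto\acl(A)$ is an isomorphism from $\A$ onto $\mathcal L(F)$.
\end{definition}

By Birkhoff's representation theorem this just says that $\mathcal L(F)$ is distributive; $J$ corresponds to its join-irreducible elements.

\subsection{Ramsey expansions}
We call an $\omega$-categorical structure \emph{Ramsey} if its automorphism group $H$ is extremely amenable, that is, every $H$-flow has a fixed point. Then stabilizers of finite sets are extremely amenable too \cite[L13]{bpt}, so their finite orbits on imaginaries are singletons. Moreover, $H$ preserves a linear order on every set of imaginaries that it leaves invariant.

A closed oligomorphic group $H$ of automorphisms of $J$ that preserves a linear order is extremely amenable if and only if the following holds \cite{kpt}. For all closed $A,B$ and all $r$ there is a closed $C$ such that, whenever the conjugates of $A$ inside $C$ are split into $r$ pieces, some conjugate $B'\subseteq C$ of $B$ has all conjugates of $A$ inside it in one piece.

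\begin{definition}
A \emph{distributive Ramsey group} on $J$ is a closed, oligomorphic, extremely amenable group $H$ of automorphisms of $J$ such that $A\mapsto H_A$ is a bijection from $\A$ onto the set of open subgroups of $H$. A Ramsey expansion $F^*$ of a distributive structure $F$ is \emph{conservative} if $A\mapsto\Aut(F^*)_A$ is a bijection from $\A$ onto the set of open subgroups of $\Aut(F^*)$.
\end{definition}

So the group of a conservative expansion is a distributive Ramsey group on $J$. In a distributive Ramsey group, $H_A\le H_B$ holds exactly if $B\subseteq A$. Hence
\begin{equation}\label{eq:gen}
\langle H_A,H_B\rangle=H_{A\cap B}\qquad(A,B\in\A),
\end{equation}
and points outside $A$ have infinite $H_A$-orbits. By Neumann's lemma \cite[L4.2.1]{hodges}, for all finite $E,E'\subseteq J$ there is then an $h\in H_A$ with $hE\cap E'\subseteq A$.

\begin{lemma}\label{lem:prim}
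Let $H$ be a closed, oligomorphic, extremely amenable group of automorphisms of $J$ such that points outside a closed set $A$ always have infinite $H_A$-orbits. Then $H$ is a distributive Ramsey group if and only if $H_C$ acts primitively on the orbit of $a$ whenever $a\notin C$ and both $C$ and $C\cup\{a\}$ are closed.
\end{lemma}

\begin{proof}
The forward direction holds because no closed set lies strictly between $C$ and $C\cup\{a\}$. Conversely, let $U$ be an open subgroup, and choose a minimal closed $A$ with $H_A\le U$. Suppose that $uA\ne A$ for some $u\in U$. Pick $a\in A\setminus uA$ maximal in $A$ and put $C:=A\setminus\{a\}$. Some element of $H_{C\cup uA}\le U\cap H_C$ moves $a$. By primitivity $H_C\le U$, a contradiction. So $U$ preserves $A$. As it preserves a linear order, $U=H_A$.
\end{proof}

\begin{lemma}\label{lem:reduct}
Let $F^*$ be a Ramsey structure with weak elimination of imaginaries in which unions of algebraically closed sets are algebraically closed. Let $F$ be a reduct with the same algebraically closed subsets. Then $F$ is distributive and $F^*$ is conservative.
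\end{lemma}

\begin{proof}
Put $G=\Aut(F)$ and $H=\Aut(F^*)$, and let $A,B$ range over the finite algebraically closed subsets of $F$. Every open subgroup of $H$ contains some $H_A$ with finite index, and equals it since $H$ preserves a linear order. So $A\mapsto H_A$ is a bijection onto the open subgroups, and \eqref{eq:gen} holds.

Let $e\in\acl(A)\cap\acl(B)$ be an imaginary of $F$ and put $C:=A\cap B$. For $g\in G_C$, the imaginary $ge$ has finite orbits under $H_{gA}$ and $H_{gB}$. So both groups fix it, and therefore $H_C$ does. As $H_C$ has finitely many orbits on $G_C\cdot e$, we get $e\in\acl(C)$.

Thus every imaginary $e$ is algebraic over a least set $A$. This set is preserved by $G_e$, so $\acl(e)=\acl(A)$. Hence $\mathcal L(F)$ is the lattice of the sets $A$. For $J$ take those sets $A$, other than the least one, that are generated by a single point.
\end{proof}

\begin{examples}\label{exas}
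(a) Let $F^*$ be the limit of the linearly ordered members of a free amalgamation class in a finite relational language. It is Ramsey \cite{nr} and has no algebraicity. We check the condition of Lemma~\ref{lem:prim} with $J=F^*$. Let $\sim$ be an $H_C$-invariant equivalence relation on an orbit, with $a\sim a'$ and $a\ne a'$. Amalgamating two copies of $C\cup\{a,a'\}$ freely over $C\cup\{a\}$ gives two distinct equivalent points that lie in no common tuple of the original language. All such unordered pairs in the orbit are $H_C$-conjugate, and any two points of the orbit form such pairs with a common third point. So $\sim$ has only one class. Therefore Lemma~\ref{lem:reduct} applies to every reduct of $F^*$.

(b) A set with finitely many nested equivalence relations, infinitely branching at each level, is distributive. The poset $J$ consists of the points and the classes, and a convex order gives a conservative Ramsey expansion.
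\end{examples}

\subsection{Topological dynamics}\label{sec:dyn}
Let $F^*$ be a Ramsey expansion of $F$, with groups $H\le G$. We name every $H$-orbit of tuples by a relation, and let $X^*$ be the closure of $G\cdot F^*$ in the space of expansions of $F$. For finite $E\subseteq F$, the restriction $(gF^*)\rest E$ determines the double coset $G_EgH$, and conversely.

The flow $X^*$ has a homomorphism into every $G$-flow \cite{kpt,nvt}. So any minimal subflow $X$ of $X^*$ is the universal minimal flow $M(G)$. We call the structures $x\rest E$ with $x\in X$ the \emph{admissible expansions} of $E$. The group $G$ is amenable if $X$ has an invariant measure, and \emph{uniquely ergodic} if it has exactly one. By minimality, every invariant measure on $X$ has full support.

\subsection{Independence}
Suppose that the automorphism group of an $\omega$-categorical structure acts continuously on a compact metrizable space and preserves a measure. For a set $S$ of imaginaries, let $\F_S$ be the $\sigma$-algebra generated by the events that are invariant, up to null sets, under the stabilizer of some finite subset of $S$. The following is \cite[T3.4]{jt}.

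\begin{theorem}\label{thm:jt}
If $S$ and $T$ are algebraically closed sets of imaginaries, then $\F_S$ and $\F_T$ are conditionally independent given $\F_{S\cap T}$.
\end{theorem}

For closed $A$ we abbreviate $\F_{\acl(A)}$ by $\F_A$. We obtain
\begin{equation}\label{eq:ind}
\F_A\text{ and }\F_B\text{ are conditionally independent given }\F_{A\cap B}
\end{equation}
in two situations. One is an action of the group of a distributive structure. The other is an action of $H_C$, where $H$ is a distributive Ramsey group and $C\subseteq A,B$ are closed. In the latter case $\F_A$ consists of the $H_A$-invariant events, and we use \eqref{eq:gen}.

We also need the Aldous--Hoover theorem in the form of \cite[T7.22]{kal}.

\begin{theorem}\label{thm:ah}
Let $(\phi_{\bar\imath})$ be random variables in a standard Borel space, indexed by the finite tuples of distinct elements of $\N$, whose joint distribution is invariant under permutations of $\N$. Then there are Borel maps $f_k$ such that $(\phi_{\bar\imath})$ has the same distribution as the family
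$$f_k\big((\xi_{\{i_j\mid j\in I\}})_{I\subseteq[k]}\big),\qquad\bar\imath=(i_1,\dots,i_k),$$
where the $\xi_S$, for finite $S\subseteq\N$, are independent and uniform on $[0,1]$.
\end{theorem}

\section{Sampling from independent labels}

In this section $H$ is a distributive Ramsey group on $J$. For a family of labels $\xi=(\xi_S)_{S\in\A}$ we write $\xi\rest A$ for $(\xi_S)_{S\subseteq A}$. Automorphisms act on such families by moving the indices.

\begin{theorem}\label{thm:rep}
Let $(y_A)_{A\in\A}$ be random variables in a compact metrizable space $K$ whose joint distribution is $H$-invariant. Then there are Borel maps $f_A$, with $f_{hA}(h\xi\rest hA)=f_A(\xi\rest A)$ for all $h\in H$, such that $(y_A)_A$ has the same distribution as $(f_A(\xi\rest A))_A$ for independent labels $\xi_S$ that are uniform on $[0,1]$.
\end{theorem}

In Section~\ref{sec:col} we add a generic colouring to $J$. In Section~\ref{sec:fix} we show that fixed points of the coloured group reproduce the distribution on sets without repeated colours. Section~\ref{sec:rep} deduces the theorem.

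\subsection{Generic colourings}\label{sec:col}
Call $\chi:J\to[n]$ \emph{generic} if for all closed $A\subseteq B$, every colouring of $B$ that agrees with $\chi$ on $A$ is the restriction of $\chi\circ h$ for some $h\in H_A$. By Neumann's lemma, a uniformly random colouring is almost surely generic.

Let $H^\chi$ be the stabilizer of a generic $\chi$ in $H$. By a back-and-forth argument, any $h\in H$ that preserves colours on a closed set agrees on that set with an element of $H^\chi$. So $H^\chi$ is oligomorphic, and points outside a closed set $A$ have infinite $H^\chi_A$-orbits. The next lemma is in the spirit of Bodirsky's theorem on free superpositions \cite{bod}.

\begin{lemma}\label{lem:col}
$H^\chi$ is a distributive Ramsey group.
\end{lemma}

\begin{proof}
Let $C=\{c_1,\dots,c_m\}$ be closed. We first find, for all $\lambda:C\to[n]$, maps $s_\lambda:C\to J$ induced by elements of $H$, such that $\chi\circ s_\lambda=\lambda$ and $s_\lambda(c)$ depends only on $\lambda\rest\langle c\rangle$.

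Suppose that we have maps $s_\lambda$ for $\lambda\in[n]^j$ such that $s_\lambda(c)=s_{\lambda'}(c')$ holds exactly if $c=c'$ and $\lambda_i=\lambda'_i$ for all $i\le j$ with $c_i\in\langle c\rangle$. For $j=0$ the inclusion does this. Let $E$ be the union of their images and $D:=\{s_\lambda(c)\mid c_{j+1}\notin\langle c\rangle\}$. Both sets are closed. Choose $h_1,\dots,h_n\in H_D$ such that the sets $h_iE$ pairwise meet in $D$. Then the maps $h_i\circ s_\lambda$ have the same property for $j+1$. When $j=m$, colour $s_\lambda(c_i)$ by $\lambda_i$, and use genericity to move the configuration so that this colouring becomes $\chi$.

Now let closed sets $A,B$ and $r\in\N$ be given, and let $C$ witness the partition property for $H$. Split the $H^\chi$-conjugates of $A$ inside $\bigcup_\lambda s_\lambda(C)$ into $r$ pieces. Assign to an $H$-conjugate $A'\subseteq C$ of $A$ the piece of $s_\lambda(A')$, where $\lambda$ colours $A'$ as $\chi$ colours $A$. This does not depend on the choice of $\lambda$. Let $B'\subseteq C$ be a homogeneous conjugate of $B$, and let $\lambda$ colour $B'$ as $\chi$ colours $B$. Then $s_\lambda(B')$ is a homogeneous $H^\chi$-conjugate of $B$. So $H^\chi$ is extremely amenable.

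It remains to check the condition of Lemma~\ref{lem:prim}. Let $C$ and $a$ be as there. The $H^\chi_C$-orbit of $a$ consists of the points of $H_C\cdot a$ with the colour of $a$. Let $\sim$ be an invariant equivalence relation on it, with $a\sim a'$ and $a\neq a'$. By primitivity of $H_C$, the $H_C$-conjugates of $\{a,a'\}$ form a connected graph. Given two points with the colour of $a$, join them by a path in this graph. By genericity we can move the path over $C$ and its endpoints so that all its vertices have this colour. Then its edges are $H^\chi_C$-conjugates of $\{a,a'\}$, so the endpoints are equivalent.
\end{proof}

\subsection{Fixed points}\label{sec:fix}
Let $\Delta$ be a distributive Ramsey group on $J$. Suppose that $J$ is partitioned into invariant sets $P_1,\dots,P_m$ with $a^-\subseteq P_1\cup\dots\cup P_{j-1}$ for all $a\in P_j$. For closed $C$, a \emph{$k$-transversal over $C$} is a closed set $B\supseteq C$ such that $B\setminus C$ lies in $P_1\cup\dots\cup P_k$ and meets each $P_j$ at most once.

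\begin{proposition}\label{prop:fix}
Let $C$ be closed, and let $Z$ be a metrizable $\Delta_C$-flow with an invariant measure $\alpha$. Let $f=f_1+\dots+f_s$, where each $f_i:Z\to\mathbb R$ is continuous and invariant under $\Delta_{B_i}$ for some $k$-transversal $B_i$ over $C$. Then $Z$ has a fixed point $z$ with $f(z)\ge\int f\,d\alpha$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $C$ simultaneously. Write $\Gamma:=\Delta_C$. If $k=0$, then $f$ is invariant. The set where $f$ is maximal is then a subflow, and it has a fixed point.

Let $k>0$ and $U:=C\cup P_1\cup\dots\cup P_{k-1}$. We may assume that some $B_i$ is not contained in $U$.

\medskip\noindent\emph{Claim.} There is an invariant measure $\nu$ on $Z$ with $\int f\,d\nu\ge\int f\,d\alpha$ that has the following property. If $C\subseteq D\subseteq U$, if $b_1,\dots,b_t\in P_k\setminus C$ are distinct, if $D$ and all $D\cup\{b_j\}$ are closed, and if $\varphi_j$ is continuous and $\Gamma_{D\cup\{b_j\}}$-invariant, then
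\begin{equation}\label{eq:prod}
\int\prod_j\varphi_j\,d\nu=\prod_j\int\varphi_j\,d\nu .
\end{equation}

\noindent\emph{Proof of Claim:} Let $\F$ be generated by the $\F_D$ for closed $D$ with $C\subseteq D\subseteq U$. Let $\kappa:Z\to P(Z)$ be the conditional distribution of $\alpha$ given $\F$. As $\F$ is $\Gamma$-invariant, so is the distribution $\alpha'$ of $\kappa$. Its support $Z'\subseteq P(Z)$ is a $\Gamma$-flow.

The set $B_i':=B_i\cap U$ is a $(k-1)$-transversal over $C$. By \eqref{eq:ind} and martingale convergence, $\mathbb E[f_i\mid\F]=\mathbb E[f_i\mid\F_{B_i'}]$. So the continuous function $\nu\mapsto\int f_i\,d\nu$ is invariant under each element of $\Delta_{B_i'}$ almost everywhere with respect to $\alpha'$, and hence everywhere on $Z'$. The induction hypothesis gives a fixed point $\nu\in Z'$ with $\int f\,d\nu\ge\int f\,d\alpha$.

For every closed $D'$ with $D\subseteq D'\subseteq U$, the functions $\varphi_j$ are conditionally independent given $\F_{D'}$, by \eqref{eq:ind}. So they are conditionally independent given $\F$. Thus \eqref{eq:prod} holds for $\alpha'$-almost every measure. It is a closed condition, so it holds throughout $Z'$.\hfill$\dashv$\medskip

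Let $Y$ be the support of $\nu$. Each $B_i$ has at most one point outside $U$. Replacing $f_i$ by a $\Gamma$-translate changes neither $\int f\,d\nu$ nor the values of $f$ at fixed points. So we may assume that these points form a set $R\subseteq P_k\setminus C$ of pairwise non-conjugate points. Write $f=\sum_{a\in R}f^a$, where $f^a$ collects the $f_i$ with $a\in B_i$; the $f_i$ with $B_i\subseteq U$ may be put anywhere.

Each summand of $f^a$ is invariant under the stabilizer of a $(k-1)$-transversal over $C\cup\langle a\rangle$, and $\Delta_{C\cup\langle a\rangle}=\Gamma_a$. By the induction hypothesis there is a $\Gamma_a$-fixed point $z^a\in Y$ with $f^a(z^a)\ge\int f^a\,d\nu$. The set
$$W:=\{z\in Y\mid f^a(gz)\ge f^a(z^a)\text{ for all }a\in R,\ g\in\Gamma\}$$
is closed and invariant. If it is nonempty, it contains a fixed point, and this point is as required.

Let $E\subseteq\Gamma$ be finite and $\varepsilon>0$. Every point $b=g^{-1}a$ with $g\in E$ and $a\in R$ determines $a$. For such $b$ put
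$$\varphi_b(z):=\prod_{g\in E,\ g^{-1}a=b}\max\{0,\ f^a(gz)-f^a(z^a)+\varepsilon\}.$$
If $g_0^{-1}a=b$, then $\varphi_b$ is positive at $g_0^{-1}z^a\in Y$, because $gg_0^{-1}\in\Gamma_a$ for each $g$ in the product. So $\int\varphi_b\,d\nu>0$. For a large enough closed $D\subseteq U$, each $\varphi_b$ is $\Gamma_{D\cup\{b\}}$-invariant. By \eqref{eq:prod}, all $\varphi_b$ are positive at a common point of $Y$. By compactness $W\ne\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}\label{sec:rep}
Let $\alpha$ be the distribution of $(y_A)_A$ on the flow $Z:=K^{\A}$. Fix $n$ and a generic colouring $\chi:J\to[n]$. Partition $J$ by the value of $(|a^-|,\chi(a))$, and order the parts lexicographically. By Lemma~\ref{lem:col}, Proposition~\ref{prop:fix} applies to $\Delta:=H^\chi$ and $C:=\emptyset$. Closed sets on which $\chi$ is injective are transversals.

Consider the linear span of the continuous functions of $(z_A)_{A\subseteq B}$, for such sets $B$. On this space, integration against $\alpha$ is bounded above by the maximum over the set of $\Delta$-fixed points. By the Hahn--Banach and Riesz theorems, there is a measure on the fixed points under which $(z_A)_{A\subseteq B}$ is distributed as $(y_A)_{A\subseteq B}$, for every such $B$.

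Fix an $H$-invariant linear order on $J$. At a fixed point, $z_A$ depends only on the $H$-orbit $[A]$ and on the tuple $\chi(A)$ of colours, listed in this order. So we have random variables $\phi([A],\bar\imath)$ for the tuples $\bar\imath$ of $|A|$ distinct elements of $[n]$. By genericity of $\chi$ and invariance of $\alpha$, they satisfy
\begin{equation}\label{eq:local}
\big(\phi([A],\ell(A))\big)_{A\subseteq B}\text{ is distributed as }(y_A)_{A\subseteq B}
\end{equation}
for every closed $B$ and every injective $\ell:B\to[n]$. This remains true after a uniformly random permutation of $[n]$. Taking a weak limit along a subsequence of $n$, we obtain an array whose distribution is invariant under permutations of $\N$ and which satisfies \eqref{eq:local} for all injective $\ell:B\to\N$.

Apply Theorem~\ref{thm:ah} to $\phi_{\bar\imath}:=(\phi([A],\bar\imath))_{[A]}$, and fix an injection $\ell:J\to\N$. This represents $y_A$ as a function, depending only on $[A]$, of independent labels attached to all subsets of $A$. Finally, for each closed $S$, list the labels of the subsets that generate $S$ using the invariant order, and code them by one uniform variable $\xi_S$.\qed

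\section{Unique ergodicity and measure concentration}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Let $F$ be a distributive $\omega$-categorical structure with a conservative Ramsey expansion, and assume that $G=\Aut(F)$ is amenable. Then:
\begin{enumerate}
\item $M(G)$ has exactly one invariant measure $\mu$;
\item for every finite $E\subseteq F$, all admissible expansions of $E$ have the same probability under $\mu$;
\item $\mu$ is concentrated on a dense $G_\delta$ orbit.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:orders} we isolate the linear orders that are truly random. In Section~\ref{sec:maps} we represent a measure by random local maps and show that they are bijective apart from these orders. Section~\ref{sec:proof} completes the proof, and Section~\ref{sec:cor} lists consequences.

Throughout, $F^*$ is the conservative expansion, $H=\Aut(F^*)$, and $X\subseteq X^*$ is a minimal subflow as in Section~\ref{sec:dyn}. We fix an arbitrary invariant measure $\mu$ on $X$.

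\subsection{Random orders}\label{sec:orders}
For closed $A$, let $G_A^\circ$ be the subgroup generated by the groups $H'_A$, where $H'$ ranges over the conjugates of $H$ in $G$. Then $gG_A^\circ g^{-1}=G_{gA}^\circ$. The group $G_A^\circ$ contains $H_A$, so it has finitely many orbits on each $J^n$. It fixes $\acl(A)$ pointwise, so it acts trivially on $\F_A$. By \eqref{eq:gen},
\begin{equation}\label{eq:gen2}
\langle G_A^\circ,G_B^\circ\rangle=G_{A\cap B}^\circ .
\end{equation}

The \emph{class} of $a\in J$ is its orbit under $G^\circ_{a^-}$, and $a^-$ is the \emph{base} of this class. The classes partition $J$, they are permuted by $G$, and only finitely many share a base. A class with base $C$ is \emph{free} if $G_C^\circ$ preserves no linear order on it.

Fix an $H$-invariant linear order on $J$. It is definable in $F^*$, so every $x\in X^*$ carries a corresponding order $<_x$. The proof of the next lemma follows the strategy of Jahel and Tsankov \cite{jt} for the flow of linear orders.

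\begin{lemma}\label{lem:order}
On $(X,\mu)$ there are independent variables $q(a)$, uniform on $[0,1]$ and indexed by the elements of the free classes, with the following properties. For each $g\in G$, almost surely $q(ga)(gx)=q(a)(x)$. If $a,b$ lie in the same free class, then almost surely $a<_xb$ if and only if $q(a)<q(b)$.
\end{lemma}

\begin{proof}
Let $O$ be a free class with base $C$, and put $\Gamma:=G_C^\circ$. We write $<$ for $<_x$, and $\F_a$, $\F_{ab}$ for $\F_{C\cup\{a\}}$, $\F_{C\cup\{a,b\}}$.

For distinct $a,c\in O$ let $q_c(a):=\mu(c<a\mid\F_a)$. This depends only on the orbit of $c$ under $G^\circ_{\langle a\rangle}$. Let $\sigma(a)$ be the sum of the $q_c(a)$ over these finitely many orbits. By \eqref{eq:ind}, the variables $\sigma(a)$, $a\in O$, are conditionally independent given $\F_C$. They have the same conditional distribution, since $\Gamma$ acts trivially on $\F_C$. For distinct $a,b,c\in O$, \eqref{eq:ind} also gives $q_c(a)=\mu(c<a\mid\F_{ab})$. Hence
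\begin{equation}\label{eq:between}
q_c(b)-q_c(a)=\mu(a<c<b\mid\F_{ab})\quad\text{on the event }a<b.
\end{equation}

Fix $a_0\in O$ and representatives $c_1,\dots,c_k$ of the orbits summed in $\sigma(a_0)$. Choose $b_0\neq a_0$ in the orbit of $a_0$ under $G^\circ_{C\cup\{c_1,\dots,c_k\}}$. The $c_i$ are representatives for $b_0$ as well. By \eqref{eq:between}, almost surely $\sigma(a_0)<\sigma(b_0)$ implies $a_0<b_0$, and likewise with $a_0,b_0$ exchanged. Also, $\sigma(a_0)=\sigma(b_0)$ implies $q_{c_i}(a_0)=q_{c_i}(b_0)$ for all $i$.

\medskip\noindent\emph{Claim.} The conditional distribution of $\sigma(a_0)$ given $\F_C$ almost surely has no atoms.\medskip

\noindent\emph{Proof of Claim:} Call distinct $a,b,c\in O$ \emph{twins over $c$} if $(c,a)$ and $(c,b)$ are $\Gamma$-conjugate. Then both pairs are conjugate to some $(c_i,a_0)$. By conditional independence, $(\sigma(a),q_c(a),\sigma(b),q_c(b))$ has the same distribution as the corresponding tuple for $a_0,b_0,c_i$. So $\sigma(a)=\sigma(b)$ almost surely implies $q_c(a)=q_c(b)$. By \eqref{eq:between}, it then implies that $c$ is not between $a$ and $b$.

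If the claim fails, then $\sigma$ is constant on any given finite subset of $O$ with positive probability. By compactness there is a linear order $\prec$ on $O$ in which $c$ never lies between twins over $c$. For distinct $a,c\in O$, consider the truth value of $gc\prec ga$ as a function of $g\in\Gamma$. It is invariant under right multiplication by $G^\circ_{\langle c\rangle}$, and by symmetry under $G^\circ_{\langle a\rangle}$. By \eqref{eq:gen2} it is constant. So $\Gamma$ preserves $\prec$, although $O$ is free.\hfill$\dashv$\medskip

Let $q(a)$ be the value at $\sigma(a)$ of the conditional distribution function. This variable is uniform, $\F_a$-measurable and independent of $\F_C$, and its definition is $G$-equivariant. By \eqref{eq:ind} it is independent of $\F_D$ for every closed $D$ with $a\notin D$. Treating the elements in order of the size of their base, we see that all $q(a)$, over all free classes, are independent.

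Call the $\Gamma$-conjugates of $\{a_0,b_0\}$ edges. On an edge, $<$ almost surely agrees with the order given by $q$. The connected component of $a_0$ is preserved by $G^\circ_{\langle a_0\rangle}$ and $G^\circ_{\langle b_0\rangle}$, so it is all of $O$ by \eqref{eq:gen2}. Join distinct $a,b\in O$ by a path with distinct vertices. The values of $q$ at its inner vertices are independent, uniform and independent of $\F_{ab}$. So on the event $q(a)<q(b)$, there is a positive conditional probability given $\F_{ab}$ that $q$ increases along the path, which forces $a<b$. Since the event $a<b$ belongs to $\F_{ab}$, it holds almost surely when $q(a)<q(b)$.
\end{proof}

\subsection{Random local maps}\label{sec:maps}
We need to restrict points of $X^*$ to closed sets, keeping track of finitely many algebraic imaginaries. For closed $A$, let $G_{[A]}$ consist of those $g\in G_A$ that fix
\begin{itemize}
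\item[--] every point of $F$ in $\acl(A)$,
\item[--] every class whose base $C$ is contained in $A$, and
\item[--] every $G_C^\circ$-invariant linear order on such a class.
\end{itemize}
Each of these collections is finite, so $G_{[A]}$ is open. It contains $G_A^\circ$, and $gG_{[A]}g^{-1}=G_{[gA]}$. The groups $G_{[A]}$ decrease as $A$ grows, and they form a basis at the identity.

The \emph{trace} of $gF^*$ on $A$ is the double coset $G_{[A]}gH$. It is determined by the restriction of $gF^*$ to a fixed finite set, so the trace extends to a continuous map $x\mapsto x[A]$ on $X^*$ with finite image $X^*(A)$. Let $X(A)$ be the image of $X$, and $\mu_A$ the image of $\mu$. A trace $u$ on $A$ restricts to a trace $u[A']$ on each closed $A'\subseteq A$. Every $g\in G$ maps $X(A)$ onto $X(gA)$, and $G_{[A]}$ acts trivially on $X(A)$.

A \emph{frame} on $A$ is a choice of a linear order on $O\cap A$ for each free class $O$. The order $<_x$ induces a frame, which depends only on $u=x[A]$; we denote it by $\tau(u)$. Let $X(A,\tau)$ be the set of $u\in X(A)$ with frame $\tau$.

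From now on, labels $\zeta_S=(t_S,\eta_S)$ take values in $[0,1]^2$. Random labels are independent and uniform. Let $\tau_\zeta$ be the frame that orders the elements $a$ of each free class by $t_{\langle a\rangle}$. It is uniformly distributed over the frames on $A$.

\begin{lemma}\label{lem:maps}
There are maps $\Phi_A(\cdot,\zeta):X^*(A)\to X(A)$, Borel in $\zeta$ and depending only on $\zeta\rest A$, such that:
\begin{enumerate}
\item[(a)] $\Phi_{gA}(gu,g\zeta)=g\Phi_A(u,\zeta)$ for all $g\in G$;
\item[(b)] for every $x_1\in G\cdot F^*$, the family $(\Phi_A(x_1[A],\zeta))_A$ is distributed as $(x[A])_A$ under $\mu$;
\item[(c)] almost surely, all values of $\Phi_A(\cdot,\zeta)$ have frame $\tau_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:rep} to the variables $(x[A],q\rest A)$, coded in a common compact space by moving $A$ to a representative of its $H$-orbit. We get representations $x[A]=f_A(\xi\rest A)$, with $f_{hA}(h\xi\rest hA)=hf_A(\xi\rest A)$ for $h\in H$, and $q(a)=k_a(\xi\rest a^-,\xi_{\langle a\rangle})$.

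Let $a_1,a_2,\dots$ be distinct $H_{a^-}$-conjugates of $a$. The variables $q(a_i)$ are conditionally independent and identically distributed given $\xi\rest a^-$. They are also independent and uniform. By the law of large numbers, $q(a)$ is conditionally uniform given $\xi\rest a^-$. So the transfer theorem \cite[T6.10]{kalfound} gives a Borel map $k_a'$ such that, for fresh uniform variables $t$ and $\eta$,
$$\big(\xi\rest a^-,\ t,\ k_a'(\xi\rest a^-,t,\eta)\big)\quad\text{is distributed as}\quad\big(\xi\rest a^-,\ q(a),\ \xi_{\langle a\rangle}\big).$$
Choose these maps $H$-equivariantly. By induction on $|S|$, put $\xi_S:=k_a'(\xi\rest a^-,t_S,\eta_S)$ if $S=\langle a\rangle$ with $a$ in a free class, and $\xi_S:=\eta_S$ otherwise. Then the $\xi_S$ are again independent and uniform, and $q(a)=t_{\langle a\rangle}$ almost surely. From now on we view $f_A$ as a function of $\zeta\rest A$.

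For $u=(gF^*)[A]$ define $\Phi_A(u,\zeta):=g\,f_{g^{-1}A}(g^{-1}\zeta\rest g^{-1}A)$. Replacing $g$ by $vgh$ with $v\in G_{[A]}$ and $h\in H$ does not change this value. Now (a) is immediate, (b) follows from the $G$-invariance of $\mu$, and (c) follows from Lemma~\ref{lem:order}.
\end{proof}

By (b), $\Phi_A(u,\zeta)$ has distribution $\mu_A$ for every $u$, and almost surely the maps $\Phi_A(\cdot,\zeta)$ commute with restriction. The following lemma is the only place where we use minimality in an essential way.

\begin{lemma}\label{lem:bij}
Almost surely, for every closed $A$ and every frame $\tau$ on $A$, the map $\Phi_A(\cdot,\zeta)$ is a bijection from $X(A,\tau)$ onto $X(A,\tau_\zeta)$.
\end{lemma}

\begin{proof}
Partition $X(A)$ into \emph{blocks}: two traces lie in the same block if they have the same frame and the same restrictions to all proper closed subsets of $A$. Almost surely $\Phi_A(\cdot,\zeta)$ maps each block into a block.

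\medskip\noindent\emph{Claim 1.} To each trace $u$ on a closed set $A$ one can assign a linear order $\omega(u)$ on the closed subsets of $A$, so that $\omega$ is $G$-equivariant, commutes with restriction, and is constant on blocks.\medskip

\noindent\emph{Proof of Claim 1:} An \emph{arrangement} over a closed set $C$ consists of a linear order on the set of classes with base $C$, together with a $G_C^\circ$-invariant linear order on each such class that is not free. Every arrangement is fixed by $G_{[C]}$, which contains the setwise stabilizer of $C$ in $H$. So we can choose arrangements $\theta_C$ in an $H$-equivariant way. The arrangement $g\theta_{g^{-1}C}$ depends only on the trace $(gF^*)[C]$. Thus every trace on $C$ determines an arrangement.

Given $u$, order the elements of $A$ by recursion on the size of their base. Compare $a$ and $b$ first by $|a^-|$ and $|b^-|$. If these are equal and $a^-\ne b^-$, compare $a^-$ and $b^-$ by asking which contains the largest element of their symmetric difference. If $a^-=b^-$, use the arrangement given by $u[a^-]$, and within a free class use $\tau(u)$. Finally, compare closed subsets of $A$ by the largest element of their symmetric difference. This uses only $\tau(u)$ and restrictions to proper closed subsets.\hfill$\dashv$\medskip

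\noindent\emph{Claim 2.} If $Q\subseteq X(A)$ is a block of maximal size, then $\Phi_A(\cdot,\zeta)$ is almost surely injective on $Q$.\medskip

\noindent\emph{Proof of Claim 2:} Suppose that injectivity fails with probability $\delta>0$. For independent families of labels $\zeta^1,\dots,\zeta^m$ let
$$\Psi^m_A:=\Phi_A(\cdot,\zeta^m)\circ\dots\circ\Phi_A(\cdot,\zeta^1).$$
As long as $\Psi_A^m$ is injective on $Q$, the image of $Q$ is a whole block. The next map sends this block into $Q$ with probability $\mu_A(Q)>0$, and the map after it fails to be injective on $Q$ with probability $\delta$. So the probability that $\Psi_A^m$ is injective on $Q$ tends to $0$.

By minimality and compactness there is a closed set $C$ such that
\begin{equation}\label{eq:min}
\text{for all }x\in X(C),\ w\in X(A)\text{ there is }g\in G\text{ with }gA\subseteq C\text{ and }x[gA]=gw.
\end{equation}
We shall contradict this. Let $s$ and $s'$ be the numbers of closed subsets of $A$ and $C$. We regard $\Psi^m_A$ as a function of one label in $\Lambda_m:=([0,1]^2)^m$ for each closed subset of $A$.

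Let $\lambda_1,\dots,\lambda_R$ be independent and uniform in $\Lambda_m$. An $s$-element set $I\subseteq[R]$ and a linear order $\omega$ of the closed subsets of $A$ determine a map $\psi_{I,\omega}:X(A)\to X(A)$: assign the labels $\lambda_i$, $i\in I$, increasingly along $\omega$, and evaluate $\Psi_A^m$. Colour $I$ by the family $(\psi_{I,\omega})_\omega$. The number of colours does not depend on $m$. So by Ramsey's theorem we can fix $R$, independently of $m$, such that there is always a homogeneous set $I_0\subseteq[R]$ of size $s'$.

Now take $m$ so large that, with positive probability, no $\psi_{I,\omega}$ is injective on $Q$. Fix such a sample for which, in addition, $\Psi_C^m$ commutes with restriction under every injective assignment of the $\lambda_i$ to the closed subsets of $C$. Write $\psi_\omega$ for the common value of $\psi_{I,\omega}$ with $I\subseteq I_0$. Define
$$T:X(A)\to X(A),\qquad T(u):=\psi_{\omega(u)}(u).$$
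As $\omega(u)$ is constant on $Q$, the map $T$ is not injective. So it misses some $w\in X(A)$.

Take any $x\in X(C)$. Assign the labels $\lambda_i$, $i\in I_0$, to the closed subsets of $C$ increasingly along $\omega(x)$, and put $y:=\Psi_C^m(x)\in X(C)$. If $gA\subseteq C$, then Claim~1 and Lemma~\ref{lem:maps}(a) give
$$g^{-1}(y[gA])=T\big(g^{-1}(x[gA])\big)\neq w.$$
This contradicts \eqref{eq:min}.\hfill$\dashv$\medskip

The map $\Phi_A(\cdot,\zeta)$ sends $Q$ into any given block with positive probability. So all blocks have maximal size, and almost surely the map is injective on each of them.

We show by induction on $|A|$ that it is injective on each $X(A,\tau)$. Suppose that $u,u'$ have the same frame and the same image. Then the same is true of their restrictions to any proper closed subset, so these restrictions are equal. Thus $u,u'$ lie in one block, and $u=u'$.

So $X(A,\tau)$ almost surely injects into $X(A,\tau_\zeta)$. Every frame occurs as $\tau_\zeta$ with positive probability. Hence all sets $X(A,\tau)$ have the same size, and the injections are bijections.
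\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Fix a closed set $A$ and a frame $\tau$. Choose $u$ uniformly from $X(A,\tau)$, independently of $\zeta$. Then $\Phi_A(u,\zeta)$ has distribution $\mu_A$. By Lemma~\ref{lem:bij}, given $\zeta$ it is uniform on $X(A,\tau_\zeta)$. These sets have equal sizes and $\tau_\zeta$ is uniform, so $\mu_A$ is uniform on $X(A)$. The traces generate the topology of $X$, and $\mu$ was arbitrary. This proves (1).

For (2), choose $A$ with $\acl(A)=\acl(E)$. Then $G_E$ preserves $A$ and contains $G_{[A]}$ as a normal subgroup. The admissible expansions of $E$ correspond to the orbits of $G_E/G_{[A]}$ on $X(A)$. This action is free. Indeed, an element of $G_E$ that fixes $G_{[A]}gH$ has the form $vh'$ with $v\in G_{[A]}$ and $h'\in gHg^{-1}$. Here $h'$ preserves $A$ and a linear order, so $h'\in G_A^\circ\le G_{[A]}$. Hence all orbits have the same size, and (2) follows.

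For (3), let $X_0$ be the set of $x\in X$ with the following extension property: whenever $A\subseteq B$ are closed and $w\in X(B)$ satisfies $w[A]=x[A]$, there is $v\in G_{[A]}$ with $x[vB]=vw$. This set is $G_\delta$ and invariant. By minimality, any two of its points have translates with the same trace on $\emptyset$, and a back-and-forth argument then shows that they lie in one orbit. So it suffices to prove $\mu(X_0)=1$; density follows from minimality.

It is enough to verify the extension property when $B=A\cup\{b\}$. Fix such $A$, $B$ and $w\in X(B)$. Choose $u_0\in X(A)$, a frame $\tau$ on $B$ that extends $\tau(u_0)$, and $x_1=gF^*$ with $x_1[A]=u_0$. By Lemma~\ref{lem:maps}(b), we may take the $\mu$-random point $x$ to be given by $x[D]=\Phi_D(x_1[D],\zeta)$ for all closed $D$.

Condition on $\zeta\rest A$, and suppose that $x[A]=w[A]$. Then $\tau_\zeta$ agrees with $\tau(w)$ on $A$. With positive conditional probability it agrees with $\tau(w)$ on $B$, since this asks at most that $t_{\langle b\rangle}$ lie in a given nondegenerate interval. In that case Lemma~\ref{lem:bij} gives $u\in X(B,\tau)$ with $\Phi_B(u,\zeta)=w$. The traces $u[A]$ and $u_0$ have the same frame and the same image $w[A]$, so $u[A]=u_0$. As $X(B)$ is finite, there is a single $u\in X(B)$ with $u[A]=u_0$ for which the event $\Phi_B(u,\zeta)=w$ has conditional probability $p>0$.

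Write $u=(g'F^*)[B]$. From $u[A]=x_1[A]$ we get $g\in vg'H$ for some $v\in G_{[A]}$, so $x_1[vB]=vu$. The group $(gHg^{-1})_A\le G_{[A]}$ fixes $x_1$ and gives $vb$ an infinite orbit. Hence there are $v_1,v_2,\dots\in G_{[A]}$ with $x_1[v_iB]=v_iu$ and with the points $v_ib$ pairwise distinct.

By Lemma~\ref{lem:maps}(a), each event $x[v_iB]=v_iw$ has conditional probability $p$. Given $\zeta\rest A$, it depends only on the labels of the closed subsets of $v_iB$ that contain $v_ib$. These families of labels are disjoint for different $i$. So the events are conditionally independent, and almost surely one of them occurs. There are only countably many triples $A,B,w$, so $\mu(X_0)=1$.\qed

\subsection{Corollaries}\label{sec:cor}

\begin{corollary}\label{cor:count}
Let $F$ be a distributive $\omega$-categorical structure with a conservative Ramsey expansion, and $G=\Aut(F)$. The following are equivalent.
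\begin{enumerate}
\item $G$ is amenable.
\item $G$ is uniquely ergodic.
\item Some orbit in $M(G)$ carries an invariant measure.
\item For all finite $E\subseteq E'\subseteq F$, all admissible expansions of $E$ have the same number of admissible extensions to $E'$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, (1) implies the other three statements. Each of (2) and (3) implies (1). If (4) holds, then the uniform distributions on the admissible expansions of finite sets are consistent, and they define an invariant measure on $M(G)$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, every minimal $G$-flow has exactly one invariant measure, and this measure is concentrated on a single orbit.
\end{corollary}

\begin{proof}
Uniqueness passes from $M(G)$ to all minimal flows by \cite[P8.1]{akl}. The measure is the image of $\mu$, so it is concentrated on the image of $X_0$.
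\end{proof}

\begin{corollary}
Let $F$ be a first-order reduct of an $\omega$-categorical Ramsey structure with no algebraicity and weak elimination of imaginaries, for instance of an ordered free amalgamation structure in a finite relational language. If $\Aut(F)$ is amenable, then it is uniquely ergodic, and the invariant measure on its universal minimal flow is uniform and concentrated on the generic orbit.
\end{corollary}

\begin{proof}
A reduct of a structure with no algebraicity has no algebraicity. Apply Lemma~\ref{lem:reduct}, Examples~\ref{exas}(a) and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
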